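\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PU}{\mathbb{P}_{\mathrm{U}}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[Passive Structural Completeness and De Morgan Monoids]{Passive Structural Completeness\\and De Morgan Monoids: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Passive structural completeness, joint embedding property, retract, De Morgan monoid, relevance logic.}

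\begin{abstract}
A quasivariety is passively structurally complete (PSC) when no existential positive sentence distinguishes two of its nontrivial members. Moraschini, Raftery and Wannenburg classified the PSC varieties of De Morgan monoids, using Slaney's analysis of the $0$-generated algebras and their own earlier structure theory. We derive the classification from the axioms, the correspondence between congruences and filters, and subdirect decomposition. The proof shows that just three sentences need to be tested. We also give short proofs of their description of the varieties of De Morgan monoids with the joint embedding property, and of their general theorems on common retracts and relatively simple algebras.
\end{abstract}

\maketitle

\section{Introduction}

An inference rule may be harmless to a logic merely because no substitution turns all of its premises into theorems. A logic in which all such rules are derivable is called \emph{passively structurally complete} (PSC). For a quasivariety of algebras, Wro\'nski \cite{Wro09} showed that the corresponding property holds iff the nontrivial members agree on all existential positive sentences. Further characterizations have been given by Aglian\`o and Ugolini \cite{AU24}.

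The axiomatic extensions of the relevance logic $\mathbf{R^t}$ correspond to the varieties of De Morgan monoids. Moraschini, Raftery and Wannenburg \cite[Thm.\,8.7]{MRW20} determined which of these varieties are PSC. They are the variety of Boolean algebras, the variety generated by a four-element algebra $\D_4$, the varieties of odd Sugihara monoids, and the subvarieties of a finitely based variety $\mathsf{M}$. Their paper has several principal results. We take this classification as its main theorem, and prove it in full as Theorem~\ref{main}.

The only earlier proof known to us is the original one. It first locates the maximal PSC \emph{quasi}varieties of De Morgan monoids, using a general theory of retracts and Slaney's theorem \cite{Sla85} that the free $0$-generated De Morgan monoid is finite (it has $3088$ elements). It then invokes the list of simple $0$-generated algebras, a theorem of Slaney \cite{Sla89} on homomorphisms onto $0$-generated algebras, and the fact that $\mathsf{M}$ is the largest variety whose nontrivial members retract onto a four-element chain $\C_4$ \cite[Thm.\,4.13]{MRWb}.

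None of these results is used here. The four cases of the classification turn out to be the four ways of assigning truth values to the sentences $e\leqslant f$ and $f\leqslant e$. When $f\leqslant e$ is false, one more sentence finishes the job, because of the following fact (Lemma~\ref{key}): in a simple De Morgan monoid, $f\cdot a$ is the greatest element whenever $a\nleqslant e$. For $a>e$, this appears in \cite[Thm.\,2.4(iv)]{MRWb}. Having it for all $a\nleqslant e$ replaces the interval-by-interval analysis in \cite[Lem.\,4.12]{MRWb} by two lines, and treats $\C_4$ and $\D_4$ together. The elementary facts that we borrow from \cite{MRWa,MRWb} are credited and reproved where they occur.

The proof of the classification is confined to Sections~\ref{dmm} and \ref{psc}. Section~\ref{general}, which it does not use, shortens the proofs of two general theorems from \cite{MRW20}. Section~\ref{jep} recovers the description of the varieties of De Morgan monoids with the joint embedding property. We do not revisit the enumeration of maximal PSC quasivarieties or the structural incompleteness results of \cite{MRW20}.

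\section{Preliminaries}

We consider algebras only, and follow \cite{BS81} for universal algebra. The operators $\mathbb{I}$, $\mathbb{H}$, $\mathbb{S}$, $\mathbb{P}$ and $\PU$ form isomorphic copies, homomorphic images, subalgebras, direct products and ultraproducts. Thus $\V=\mathbb{HSP}$ and $\Q=\mathbb{ISP}\PU$ generate varieties and quasivarieties. An algebra is \emph{trivial} if it has one element. By Birkhoff's subdirect decomposition theorem, a variety is generated, even as a quasivariety, by its subdirectly irreducible (SI) members.

An \emph{existential positive sentence} is one built from equations using only conjunction, disjunction and $\exists$. If such a sentence is true in $\A$, then it is true in the co-domain of any homomorphism from $\A$.

\begin{Definition}
A quasivariety $\K$ is \emph{PSC} if the same existential positive sentences are true in all of its nontrivial members. It has the \emph{joint embedding property} (JEP) if any two nontrivial members embed into a common member.
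\end{Definition}

A nontrivial $\A\in\K$ is \emph{relatively simple} if all homomorphisms from $\A$ onto nontrivial members of $\K$ are injective. We call $\R$ a \emph{retract} of $\A$ if $\mathrm{id}_R$ is a composite of homomorphisms $\R\to\A\to\R$.

Two classical results will be needed, but only in Sections~\ref{general} and \ref{jep}. \emph{Maltsev's Theorem} \cite{Mal66} says that a quasivariety has the JEP iff it is $\Q(\A)$ for some $\A$. \emph{J\'onsson's Theorem} \cite{Jon67} implies that, if $\A$ has a lattice reduct, then the SI members of $\V(\A)$ lie in $\mathbb{HS}\PU(\A)$.

\section{Retracts and Relatively Simple Algebras}\label{general}

The first result is \cite[Thm.\,7.6]{MRW20}. We obtain it by the argument that produces the core of a finite graph \cite{HN92}, which needs no case distinction about trivial subalgebras.

\begin{Theorem}\label{retract}
For a quasivariety $\K$ of finite type that contains a finite nontrivial algebra, the following are equivalent.
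\begin{enumerate}
\item $\K$ is PSC.
\item Some algebra is a retract of all nontrivial members of $\K$.
\item There is a homomorphism from any nontrivial member of $\K$ to any member of $\K$.
\end{enumerate}
When they hold, the retract in \textup{(ii)} can be chosen finite, without nontrivial proper subalgebras, and trivial or relatively simple. Up to isomorphism, at most one such common retract is nontrivial, and at most one is $0$-generated.
\end{Theorem}

\begin{proof}
Clearly (ii)$\,\Rightarrow\,$(iii)$\,\Rightarrow\,$(i). Assume (i), and let $\F,\B\in\K$ be nontrivial, with $\F$ finite. The operation tables of $\F$ amount to one existential positive sentence, so there is a homomorphism $\F\to\B$. Likewise, any finitely many entries in the tables of $\B$ are respected by some map $B\to F$. The maps respecting a given entry form a closed subset of the compact space $F^B$, so there is a homomorphism $\B\to\F$.

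Among the members of $\K$ admitting homomorphisms to and from $\F$, choose $\R$ of least cardinality. There are homomorphisms $g\colon\R\to\B$ and $h\colon\B\to\R$. The image of $h\circ g$ also admits homomorphisms to and from $\F$, so it is $\R$. As $\R$ is finite, $h\circ g$ is an automorphism, whence $\R$ is a retract of $\B$. This proves (ii).

In particular, no nontrivial member of $\K$ is smaller than $\R$, which gives the stated properties of $\R$. Any two nontrivial common retracts embed into $\F$ and into each other, so they are isomorphic. Any two $0$-generated ones admit homomorphisms in both directions (through $\F$), and these must be mutually inverse.
\end{proof}

The next result is \cite[Thm.\,5.6]{MRW20}. As in that paper, we take a relatively simple image of a generator, whose existence goes back to Koll\'ar and Gorbunov (see \cite[Thm.\,2.3.16]{Gor98}). The Keisler--Shelah Theorem is not needed.

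\begin{Theorem}\label{simple}
Let $\K$ be a nontrivial quasivariety with the JEP, in which no nontrivial algebra has a trivial subalgebra. Then there is a relatively simple $\A\in\K$ such that every relatively simple member of $\K$ embeds into an ultrapower of $\A$. So, if $\K$ is generated by its relatively simple members, then $\K=\Q(\A)$.
\end{Theorem}

\begin{proof}
By Maltsev's Theorem, $\K=\Q(\C)$ for a nontrivial $\C$. Consider the congruences $\theta$ for which $\C/\theta$ is a nontrivial member of $\K$. Given a non-empty chain $T$ of these, take an ultrafilter $\mathcal{U}$ over $T$ containing its non-empty final segments. Then $\bigcup T$ is the kernel of the natural map from $\C$ to $\prod_{\theta\in T}(\C/\theta)/\mathcal{U}$. This ultraproduct is a nontrivial member of $\K$, and hence so is the image of the map. By Zorn's Lemma, $\C$ therefore has a relatively simple homomorphic image $\A\in\K$.

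Let $\B\in\K$ be relatively simple. As $\B\in\mathbb{ISP}\PU(\C)$, a projection maps it homomorphically into an ultrapower of $\C$, which maps onto the corresponding ultrapower of $\A$. The latter has no trivial subalgebra, so the composite map is injective.
\end{proof}

\section{De Morgan Monoids}\label{dmm}

\begin{Definition}
An algebra $\A=\langle A;\cdot,\wedge,\vee,\neg,e\rangle$ is a \emph{De Morgan monoid} if $\langle A;\wedge,\vee\rangle$ is a distributive lattice, $\langle A;\cdot,e\rangle$ is a commutative monoid, and $\A$ satisfies $x\leqslant x^2$, $\neg\neg x\approx x$ and
\begin{equation}\label{inv}
x\cdot y\leqslant z\;\Longleftrightarrow\;x\cdot\neg z\leqslant\neg y.
\end{equation}
We write $f$ for $\neg e$. If $\A$ also satisfies $x^2\approx x$ and $e\approx f$, it is an \emph{odd Sugihara monoid}.
\end{Definition}

Setting $x=e$ in \eqref{inv} shows that $\neg$ is an anti-automorphism of the lattice. Thus $x\cdot y\leqslant z$ iff $y\leqslant\neg(x\cdot\neg z)$. It follows that multiplication is isotone, and that a least element $\bot$, if present, satisfies $x\cdot\bot=\bot$. Setting $y=e$ in \eqref{inv} gives
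\begin{equation}\label{order}
x\leqslant z\;\Longleftrightarrow\;x\cdot\neg z\leqslant f;
\qquad\text{in particular,}\quad
x\leqslant e\;\Longleftrightarrow\;f\cdot x\leqslant f.
\end{equation}
Hence $x\wedge\neg x\leqslant(x\wedge\neg x)^2\leqslant x\cdot\neg x\leqslant f$, and so
\begin{equation}\label{middle}
e\leqslant x\vee\neg x.
\end{equation}

Here, a \emph{filter} of $\A$ means a lattice filter containing $e$. The one fact about De Morgan monoids that we quote is the standard description of their congruences (see \cite[Sec.\,3.6]{GJKO07} or \cite[Sec.\,3]{MRWa}): \emph{the map $\theta\mapsto\{a\in A:e/\theta\leqslant a/\theta\}$ is an isomorphism from the congruence lattice of $\A$ onto its lattice of filters}. The least filter is $\up e=\{a\in A:e\leqslant a\}$, so $\A$ is nontrivial iff $\up e\neq A$. The following consequences are well known.

\begin{Lemma}\label{filters}
Let $\A$ be a De Morgan monoid, and $a\in A$.
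\begin{enumerate}
\item If $\A$ is SI, then $e\leqslant a$ or $a\leqslant f$.
\item $\A$ is simple iff exactly one element lies strictly below $e$. That element is then the least one.
\item If $\A$ is nontrivial and has a least element, then it has a simple homomorphic image.
\item If $e/\theta\nleqslant a/\theta$ whenever $\A/\theta$ is nontrivial, then $e\wedge a$ is the least element of $\A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{middle} and distributivity, $\up e=\up(e\wedge a)\cap\up(e\wedge\neg a)$. As $\A$ is SI, one of the two filters on the right is $\up e$.

(ii) Every filter other than $\up e$ contains some $b<e$. So $\A$ is simple iff such a $b$ exists and $\up b=A$ for each of them. Also, a unique $b<e$ is least, because $b\leqslant e\wedge c$ for all $c\in A$.

(iii) By Zorn's Lemma, some filter is maximal among those omitting the least element.

(iv) The congruence $\theta$ corresponding to $\up(e\wedge a)$ has $e/\theta\leqslant a/\theta$. So $\A/\theta$ is trivial, i.e., $\up(e\wedge a)=A$.
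\end{proof}

\begin{Lemma}\label{key}
Let $\A$ be a simple De Morgan monoid, with least element $\bot$ and greatest element $\top=\neg\bot$. If $a\in A$ and $a\nleqslant e$, then $f\cdot a=\top$.
\end{Lemma}

\begin{proof}
Let $b=\neg(f\cdot a)$. By \eqref{order}, $f\cdot a\nleqslant f$. So $e\nleqslant b$, and Lemma~\ref{filters}(i),(ii) give
\[
e\leqslant f\cdot a\quad\text{and}\quad e\wedge b=\bot.
\]
From $a\cdot f\leqslant\neg b$ and \eqref{inv} we get $a\cdot b\leqslant e$, whence also $a\cdot b\leqslant a\cdot b^2\leqslant b$. Thus $a\cdot b=\bot$, and so $b\leqslant f\cdot a\cdot b=\bot$.
\end{proof}

Let $\mathsf{C}$ and $\mathsf{D}$ be the varieties of De Morgan monoids defined by
\[
\mathsf{C}\colon\ x\leqslant f^2,\ \ e\leqslant f;
\qquad\qquad
\mathsf{D}\colon\ x\leqslant f^2,\ \ e\wedge f\approx\neg(f^2).
\]
Their members have extrema $\top=f^2$ and $\bot=\neg(f^2)$. The algebras $\C_4\in\mathsf{C}$ and $\D_4\in\mathsf{D}$ each consist of the four elements $\bot,e,f,\top$, where $e<f$ in $\C_4$, while $e$ and $f$ are incomparable in $\D_4$. In both, all products of elements of $\{f,\top\}$ equal $\top$. The next lemma collects observations from \cite[Sec.\,5]{MRWa} and from the proof of \cite[Thm.\,8.8]{MRW20}.

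\begin{Lemma}\label{four}
In a nontrivial member of $\mathsf{C}$ \textup{[}resp.\ $\mathsf{D}$\textup{]}, the elements $\bot,e,f,\top$ form a copy of $\C_4$ \textup{[}resp.\ $\D_4$\textup{]}. Every SI member of $\mathsf{D}$ is simple.
\end{Lemma}

\begin{proof}
If $f\leqslant e$, then $\top=f^2\leqslant f\leqslant e$, so $\top=f=\neg e=\bot$. In a nontrivial algebra, therefore, $f\nleqslant e$, and also $e\neq\bot$. It follows, using $\neg$, that the four elements are distinct. The axioms of $\mathsf{C}$ or $\mathsf{D}$ give the required lattice operations. Products of elements of $\{f,\top\}$ are at least $f^2=\top$, while $e$ is neutral and $\bot$ is absorbing.

If $a<e$ in an SI member of $\mathsf{D}$, then $a\leqslant e\wedge f=\bot$, by Lemma~\ref{filters}(i). Now apply Lemma~\ref{filters}(ii).
\end{proof}

\section{Passive Structural Completeness}\label{psc}

Let $\mathbf{2}$ be the two-element Boolean algebra, regarded as a De Morgan monoid in which $\cdot$ is $\wedge$. The inequalities $e\leqslant f$ and $f\leqslant e$ abbreviate variable-free equations, so they are existential positive sentences. The next lemma extends the argument of \cite[Thm.\,3.3, Cor.\,3.6]{MRWa}, which concerns $f\leqslant e$ alone.

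\begin{Lemma}\label{cases}
Let $\K$ be a variety of De Morgan monoids whose nontrivial members agree on the truth of $e\leqslant f$, and on that of $f\leqslant e$. Then $\K$ consists of odd Sugihara monoids, or $\K=\V(\mathbf{2})$, or $\K\subseteq\mathsf{C}$, or $\K\subseteq\mathsf{D}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{filters}(iv), either $\K$ satisfies $e\leqslant f$, or $e\wedge f$ is the least element of every member of $\K$.

Suppose $\K$ satisfies $f\leqslant e$. Then it satisfies $x^2\cdot\neg x\leqslant(x\cdot\neg x)^2\leqslant f^2\leqslant f$, and hence $x^2\approx x$, by \eqref{order}. If $\K$ satisfies $e\leqslant f$ as well, it consists of odd Sugihara monoids. If not, then $\K$ is nontrivial, and in each of its members $f$ is least and $e$ is greatest. In that case $x\cdot y\leqslant x\wedge y\leqslant(x\wedge y)^2\leqslant x\cdot y$, and $\neg$ is complementation by \eqref{middle}, so $\K=\V(\mathbf{2})$.

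Otherwise, $f\leqslant e$ is false in every nontrivial member of $\K$. By \eqref{order}, this sentence is equivalent to $f^2\leqslant f$, i.e., to $e\leqslant\neg(f^2)$. So $e\wedge\neg(f^2)$ is always least, by Lemma~\ref{filters}(iv). This element is $\neg(f^2)$, because $f\leqslant f^2$. Thus $\K$ satisfies $x\leqslant f^2$, and the two alternatives in the first sentence of the proof give $\K\subseteq\mathsf{C}$ and $\K\subseteq\mathsf{D}$, respectively.
\end{proof}

Let $\tau(x)=(f\cdot x)\wedge(f\cdot\neg x)$, and let $\Phi$ be the existential positive sentence
\[
\exists x\ \tau(x)\approx f^2.
\]

\begin{Definition}[\cite{MRWb}]
$\mathsf{M}$ is the variety of all members of $\mathsf{C}$ that satisfy
\begin{equation}\label{M}
f^2\cdot\neg\tau(x)\approx f^2.
\end{equation}
\end{Definition}

Every element $a$ of $\C_4$ or $\D_4$ has $a\leqslant e$ or $\neg a\leqslant e$, and hence $\tau(a)\leqslant f$. So $\Phi$ is false in both algebras, and both satisfy \eqref{M}.

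\begin{Lemma}\label{phi}
A simple member of $\mathsf{C}$ \textup{[}resp.\ $\mathsf{D}$\textup{]} in which $\Phi$ is false is isomorphic to $\C_4$ \textup{[}resp.\ $\D_4$\textup{]}.
\end{Lemma}

\begin{proof}
Every element $a$ has $a\leqslant e$ or $\neg a\leqslant e$, since otherwise $\tau(a)=\top$, by Lemma~\ref{key}. So $a\in\{\bot,e,f,\top\}$, by Lemma~\ref{filters}(ii), and Lemma~\ref{four} applies.
\end{proof}

We come to the classification. The equivalence of (a) and (c) below is \cite[Thm.\,8.7]{MRW20}.

\begin{Theorem}\label{main}
For a variety $\K$ of De Morgan monoids, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\K$ is PSC.
\item[\textup{(b)}] The nontrivial members of $\K$ agree on each of the three sentences $e\leqslant f$, $f\leqslant e$ and $\Phi$.
\item[\textup{(c)}] $\K$ is $\V(\mathbf{2})$, or $\V(\D_4)$, or a variety of odd Sugihara monoids, or a nontrivial subvariety of $\mathsf{M}$.
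\item[\textup{(d)}] There is a homomorphism from any nontrivial member of $\K$ to any other.
\end{enumerate}
The four alternatives in \textup{(c)} are mutually exclusive.
\end{Theorem}

\begin{proof}
The implications (d)$\,\Rightarrow\,$(a)$\,\Rightarrow\,$(b) are immediate.

(b)$\,\Rightarrow\,$(c): By Lemma~\ref{cases}, we may assume that $\K$ is a nontrivial subvariety of $\mathsf{C}$ or of $\mathsf{D}$. Then $\K$ contains $\C_4$ or $\D_4$, by Lemma~\ref{four}, so $\Phi$ is false in all of its nontrivial members. Let $\A\in\K$ be SI.

If $\K\subseteq\mathsf{D}$, then $\A\cong\D_4$, by Lemmas~\ref{four} and \ref{phi}. Thus $\K=\V(\D_4)$.

If $\K\subseteq\mathsf{C}$, let $a\in A$ and $u=\neg\tau(a)$. As $\Phi$ is false, $u\neq\bot$, so $\top\cdot u\nleqslant f$, by \eqref{order}. Then $e\leqslant\top\cdot u$, by Lemma~\ref{filters}(i), whence $\top\leqslant\top\cdot\top\cdot u\leqslant\top\cdot u$. (This is the computation in \cite[Thm.\,5.3]{MRWa}.) So $\A$ satisfies \eqref{M}, and $\K\subseteq\mathsf{M}$.

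(c)$\,\Rightarrow\,$(d): Between odd Sugihara monoids, the constant map with value $e$ is a homomorphism. A nontrivial Boolean algebra maps onto $\mathbf{2}$, which embeds into any other.

In the two remaining cases, $\K$ lies in $\mathsf{C}$ or in $\mathsf{D}$ and satisfies \eqref{M}. Let $\E$ be $\C_4$ or $\D_4$, accordingly, and let $\A,\B\in\K$ be nontrivial. By Lemma~\ref{filters}(iii), $\A$ has a simple homomorphic image. There $\Phi$ is false, as $\tau(a)=\top$ would turn \eqref{M} into $\bot=\top$. So this image is a copy of $\E$, by Lemma~\ref{phi}, and it embeds into $\B$, by Lemma~\ref{four}.

Finally, the nontrivial algebras in the four cases of (c) have, respectively, $f<e$; $e$ and $f$ incomparable; $e=f$; and $e<f$. Only the third case admits the trivial variety, so no two cases overlap.
\end{proof}

\section{The Joint Embedding Property}\label{jep}

Algebras with a common extension agree on variable-free equations, so Lemma~\ref{cases} applies to varieties with the JEP as well. This yields the trichotomy of \cite[Thm.\,8.8]{MRW20}.

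\begin{Theorem}\label{jepthm}
A variety $\K$ of De Morgan monoids has the JEP iff it meets one of the following conditions, no two of which are compatible.
\begin{enumerate}
\item $\K$ is PSC.
\item $\K=\V(\A)$, where $\A$ is simple and properly extends $\D_4$.
\item $\K=\Q(\B)$, where $\B$ has a simple subalgebra that properly extends $\C_4$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume (i). Any nontrivial $\A,\B\in\K$ admit homomorphisms $g\colon\A\to\B$ and $h\colon\B\to\A$, by Theorem~\ref{main}, so $\langle\mathrm{id},g\rangle$ and $\langle h,\mathrm{id}\rangle$ embed them into $\A\times\B$. In case (ii), the nontrivial members of $\mathbb{S}\PU(\A)$ are simple, by Lemma~\ref{filters}(ii), so $\K=\Q(\A)$, by J\'onsson's Theorem. Thus, in cases (ii) and (iii), the JEP follows from Maltsev's Theorem.

Conversely, suppose $\K$ has the JEP and is not PSC. By Lemma~\ref{cases} and Theorem~\ref{main}, it is a nontrivial subvariety of $\mathsf{C}$ or of $\mathsf{D}$.

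If $\K\subseteq\mathsf{D}$, then Lemma~\ref{four} and Theorem~\ref{simple} give $\K=\Q(\A)=\V(\A)$ for a simple $\A$ extending $\D_4$. The extension is proper, because $\V(\D_4)$ is PSC.

If $\K\subseteq\mathsf{C}$, then some simple $\A\in\K$ properly extends $\C_4$. For otherwise, by Lemmas~\ref{filters}(iii) and \ref{four}, every nontrivial member of $\K$ would map onto $\C_4$, and hence into every other, making $\K$ PSC. By Maltsev's Theorem, $\K=\Q(\F)$ for a nontrivial $\F$. Any $\B\in\K$ that extends $\A$ and a copy of $\F$ witnesses (iii).

A simple proper extension of $\C_4$ or $\D_4$ has no homomorphism into that subalgebra, as such a map could be neither constant nor injective. So (ii) and (iii) each exclude (i), by Theorem~\ref{main}. They exclude each other, because $\C_4$ and $\D_4$ disagree on $e\leqslant f$ and so have no common extension.
\end{proof}

\end{document}
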